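\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hb}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}

\title[The Bender--Boettcher conjecture on the broken phase]{PT-symmetric oscillators with non-integer exponents: a proof of the Bender--Boettcher conjecture on the broken phase, and the cascade of exceptional points}
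\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the operators $H_N=-d^2/dx^2-(ix)^N$ with a real exponent $N$. Bender and Boettcher conjectured in 1998 that all eigenvalues are real for $N\geq2$, that only finitely many of the infinitely many eigenvalues are real for $1<N<2$, and that none is real for $N\leq 1$. The first statement is a theorem of Dorey, Dunning and Tateo. We prove the other two, and we find the asymptotics of the non-real eigenvalues. The proof rests on an exact connection formula, obtained from the Levinson type method of Cotti, Guzzetti and Masoero for equations with non-meromorphic coefficients.

As a first further application, we show that the PT-symmetry of the potentials $x^{2K}(ix)^{N-2K}$ is broken for all $0<N<2K$ outside an explicit finite set. As a second one, we describe both ends of the interval $1<N<2$. Near $N=1$ there is exactly one real eigenvalue, which diverges at an explicit rate. Near $N=2$ the real eigenvalues merge one pair at a time, at exceptional points $N_n$ with $2-N_n\sim 6\pi^{-2}n^{-1}\log n$.
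\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1. {\bf The Bender--Boettcher problem.} For $0<N<4$, consider the eigenvalue problem
\begin{equation}\label{BB}
H_Ny:=-\frac{d^2y}{dx^2}-(ix)^Ny=Ey,\qquad y\in L^2(\R),
\end{equation}
where $(ix)^N=|x|^Ne^{\pm i\pi N/2}$ for $\pm x>0$. For $N\geq 4$ one replaces the real line by a complex contour, see Section \ref{secK}. The eigenvalues are the zeros of the Wronskian of the solutions decaying at $+\infty$ and at $-\infty$. By the \emph{multiplicity} of an eigenvalue we mean its order as such a zero. The problem is invariant under the \emph{PT-symmetry} $y(x)\mapsto\overline{y(-x)}$, $E\mapsto\overline E$, which is said to be \emph{broken} if some eigenvalue is not real.

On the basis of numerical and formal computations, C.M.\,Bender and S.\,Boettcher \cite{BB98} proposed that there are three regimes:
\begin{itemize}
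\item[(A)] for $N\geq 2$, all eigenvalues are real and positive;
\item[(B)] for $1<N<2$, there are finitely many real eigenvalues, all positive, and infinitely many pairs of complex conjugate ones;
\item[(C)] for $N\leq1$, there is no real eigenvalue.
\end{itemize}
Statement (A) was proved by P.\,Dorey, C.\,Dunning and R.\,Tateo \cite{DDT01}. To the best of our knowledge, (B) and (C) have remained without proof, apart from the solvable case $N=1$. Hence the following question:
\begin{center}
{\bf Q:} \emph{Is the PT-symmetry of $H_N$ broken as soon as $N<2$, and how does the breaking occur?}
\end{center}

\vskip2mm
\noindent 1.2. {\bf The main result.} We use throughout the constants
\begin{equation}\label{const}
\sigma:=\frac{N+2}{2},\quad \rho:=\frac{N+2}{2N},\quad \eta:=\pi\,\frac{2-N}{2+N},\quad b:=\int_0^1\sqrt{1-t^N}\,dt,\quad c:=\frac{\Gamma(N+1)}{2^{N+1}}.
\end{equation}
We denote by $\Log$ the logarithm with imaginary part in $\left]-\pi;\pi\right]$.

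\begin{thm}\label{thmBB}
Let $0<N<2$.
\begin{enumerate}
\item If $1<N<2$, the real eigenvalues of $H_N$ are positive, and their number, counted with multiplicity, is finite and odd. If $N\leq1$, there is no real eigenvalue.
\item If $N\neq1$, there are infinitely many non-real eigenvalues. With finitely many exceptions, the eigenvalues are simple and form two sequences $E_n,\overline{E_n}$, where, as $n\to+\infty$,
\[
2b\,\bigl(e^{-i\eta}E_n\bigr)^{\rho}=2\pi n-iN\log\frac{\pi n}{b}+\frac{\pi(2-N)}{2}+i\Log(-c\sin\pi N)+o(1).
\]
In particular, $\arg E_n\to\eta$.
\end{enumerate}
\end{thm}

For non-integer $N$ the potential is branched at $0$ and at $\infty$. We treat it by the method of G.\,Cotti, D.\,Guzzetti and D.\,Masoero \cite{CGM}, who solve Levinson's integral equation \cite{Lev48} along a family of straight lines that sweeps out a complex domain. Their method needs no meromorphy, and it has two consequences here. First, the asymptotics of neighbouring subdominant solutions hold on a common ray, so that their Wronskian can be computed exactly. This gives a connection formula without error term (Proposition \ref{propconn}), which replaces any local analysis at turning points. Secondly, the exponent $N$ itself can be treated as a holomorphic parameter, so that our asymptotic formulas can be differentiated with respect to $N$.

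\vskip2mm
\noindent 1.3. {\bf Further applications.} We deduce Theorem \ref{thmBB} from a statement on an arbitrary pair of rays, Theorem \ref{mainth}. The latter also applies to the potentials $x^{2K}(ix)^{N-2K}$ of Bender, Boettcher and P.N.\,Meisinger \cite{BBM99}. For each integer $K\geq1$, we show that only finitely many eigenvalues are real whenever $0<N<2K$, except for finitely many explicit rational values of $N$ (Theorem \ref{thmK}).

We then study the two ends of the regime (B). If $N>1$ is close to $1$, there is exactly one real eigenvalue $E_0(N)$, and
\[
\tfrac43E_0(N)^{3/2}=\log\tfrac1{N-1}+\log\log\tfrac1{N-1}+\log\tfrac3\pi+o(1),\qquad N\to1^+,
\]
see Theorem \ref{thm1}. When $N$ decreases from $2$, the levels $4n-1$ and $4n+1$ of the harmonic oscillator merge, for $n$ large, at a value $N_n$ which we compute asymptotically. Between $N_n$ and $N_{n+1}$ there are exactly $2n+1$ real eigenvalues, see Theorem \ref{thm2}. So the number of real eigenvalues is monotonic near $N=2$, and it is asymptotic to
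\[
\frac{12}{\pi^2}\,\frac{1}{2-N}\,\log\frac1{2-N},\qquad N\to2^-.
\]
Two further numerical observations of \cite{BB98} are not proved here: the monotonicity of this number on the whole of $\left]1;2\right[$, and the value $N\approx1.42207$ of the last merging.

\vskip2mm
\noindent 1.4. {\bf Historical remarks.} Statement (A) extends a conjecture of D.\,Bessis and J.\,Zinn-Justin on the cubic potential. Its proof in \cite{DDT01} came from the ODE/IM correspondence \cite{DT99}, and uses functional relations of the kind studied by Y.\,Sibuya \cite{Sib75} and A.\,Voros \cite{Vor83}. Our connection formula is a relation of the same kind. K.C.\,Shin \cite{Shi02} extended the reality theorem to a class of polynomial potentials, and a recent treatment of odd oscillators through cross-ratios is due to T.\,Ramond \cite{Ram26}.

The range $N<2$ has been explored by formal and numerical methods. The logarithmic divergence of the ground state at $N=1$ was predicted in \cite{BB98}, and the merging of the high levels near $N=2$ was studied perturbatively in \cite{BBM99}. A numerical survey of the non-real eigenvalues is given in \cite{BHH17}. The works closest to ours are those of Dorey, A.\,Millican-Slater and Tateo \cite{DMT05}, based on a nonlinear integral equation, and of S.J.\,Chapman and P.H.\,Trinh \cite{CT19}, based on exponential asymptotics. They derive, without error estimates, quantization conditions in which an algebraic term competes with an exponential one. The discovery of this mechanism is theirs. Our contribution is its proof, with remainders that are uniform and differentiable up to $N=1$ and $N=2$, where the algebraic term vanishes. For fixed $N$, that term is the first correction in the classical high energy expansion of the Weyl function, see F.V.\,Atkinson \cite{Atk81}.

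\vskip2mm
\noindent 1.5. {\bf Plan of the paper.}

Section \ref{sec2} -- We construct the subdominant solutions, establish the connection formula, and prove Theorem \ref{mainth}.

Section \ref{sec3} -- We apply these results to the PT-symmetric oscillators, and prove Theorem \ref{thmBB}.

Section \ref{sec4} -- We study the limits $N\to1^+$ and $N\to2^-$.

\section{A spectral problem on a pair of rays}\label{sec2}

\subsection{Notations and subdominant solutions}
Let $N>0$. In addition to \eqref{const}, set
\[
\alpha:=\frac{2\pi}{N+2},\qquad \gamma:=N\alpha=2\pi-2\alpha=\pi-\eta .
\]
On the universal cover $\widetilde{\C^*}$ of $\C^*$, consider the equation
\begin{equation}\label{ode}
y''=q\,y,\qquad q(t)=t^N+\la,\qquad\la\in\C.
\end{equation}
Its solutions are obtained by iterating $y(t)=A+Bt+\int_0^t(t-s)q(s)y(s)\,ds$, and they are holomorphic in $(A,B,N,\la)$ for $\re N>0$. In particular, $y$ and $y'$ have limits $y(0)=A$ and $y'(0)=B$ along every ray, independent of the ray.

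Where $q\neq0$, let $\xi$ be a primitive of $q^{1/2}$, and put
\begin{equation}\label{udef}
y=q^{-1/4}(u_1+u_2),\qquad y'=q^{1/4}(u_2-u_1).
\end{equation}
Then \eqref{ode} is equivalent to the system
\begin{equation}\label{sys}
du_1=-u_1\,d\xi+u_2\,\frac{dq}{4q},\qquad du_2=u_2\,d\xi+u_1\,\frac{dq}{4q}.
\end{equation}

We need the following simple version of the results of \cite[Sections 2.5 and 2.8]{CGM}, whose proof we recall.

\begin{prop}\label{proplev}
Let $\Hb:=\{\re\zeta\geq0,\ |\zeta|\geq\zeta_o\}$, with $\zeta_o>0$. Let the function $P$ and the $2\times2$ matrix $R$ be holomorphic in $\zeta\in\Hb$ and in some parameters. Assume that $|P-1|\leq\frac12$ and $|R|\leq C|\zeta|^{-2}$ uniformly. Then the system $dv/d\zeta=(\diag(-P,P)+R)v$ has a solution, holomorphic in the parameters, such that
\[
v(\zeta)=\bigl((1,0)^{\rm T}+O(\zeta^{-1})\bigr)\exp\Bigl(-\int_{\zeta_o}^\zeta P\Bigr),\qquad \zeta\to\infty\text{ in }\Hb.
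\]
\end{prop}

\begin{proof}
For $Z=v\exp\int_{\zeta_o}^\zeta P$, it suffices to solve
\[
Z(\zeta)=(1,0)^{\rm T}-\int_0^\infty\diag\Bigl(1,\,e^{-2\int_\zeta^{\zeta+s}P}\Bigr)R(\zeta+s)Z(\zeta+s)\,ds .
\]
The half-lines $\zeta+\R_{\geq0}$ lie in $\Hb$. On them the diagonal factor is bounded by $1$, and $|\zeta+s|^2\geq|\zeta|^2+s^2$. So the $n$-th term of the Neumann series is bounded by $(C'/|\zeta|)^n/n!$, uniformly in the parameters.
\end{proof}

\begin{lem}\label{lemsub}
Equation \eqref{ode} has a solution $Y(t,\la)$ such that, with the branch $q^{1/4}\sim t^{N/4}$,
\begin{equation}\label{Yas}
Y=q^{-1/4}e^{-\xi}(1+o(1)),\qquad Y'=-q^{1/4}e^{-\xi}(1+o(1)),
\end{equation}
as $t\to\infty$ in the closed sector $|\arg t|\leq\alpha/2$. Near each $(N,\la)\in\R_{>0}\times\C$, the constant in $\xi$ can be chosen so that $(Y(0),Y'(0))$ extends holomorphically in $(N,\la)$.
\end{lem}

\begin{proof}
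In the variable $\zeta=t^\sigma/\sigma$, system \eqref{sys} has diagonal part $\diag(-P,P)$, with $P=(1+\la t^{-N})^{1/2}$. Both off-diagonal entries equal $k:=\frac14\,d\log q/d\zeta$, and $k=O(\zeta^{-1})$, $dk/d\zeta=O(\zeta^{-2})$, $dP/d\zeta=O(\zeta^{-1})$. The substitution
\[
u_1=v_1+\frac{k}{2P}v_2,\qquad u_2=v_2-\frac{k}{2P}v_1
\]
removes the off-diagonal entries up to a remainder $O(\zeta^{-2})$. For $\zeta_o$ large, these bounds and $|P-1|\leq\frac12$ hold on $\Hb$, uniformly in a complex neighbourhood of the given $(N,\la)$. We conclude by Proposition \ref{proplev} and \eqref{udef}.
\end{proof}

On each ray with $|\arg t|<\alpha/2$, the solution $Y$ decays like $e^{-\xi}$, and by reduction of order any independent solution grows like $e^{\xi}$, up to powers of $t$. We define the meromorphic \emph{Weyl function}
\[
m(\la):=-Y'(0,\la)/Y(0,\la),\qquad\text{so that } m(\overline\la)=\overline{m(\la)}.
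\]
An integration by parts gives
\begin{equation}\label{green}
-Y'(0)\overline{Y(0)}=\int_0^\infty\bigl(|Y'|^2+t^N|Y|^2\bigr)dt+\la\int_0^\infty|Y|^2dt .
\end{equation}
Hence $Y(0,\la)$ and $Y'(0,\la)$ can vanish only for $\la<0$.

For $|\arg\la|<\pi$, we normalize $Y$ by taking $\xi(t)=\int_0^tq^{1/2}$, with principal branches on the positive axis. We then set
\[
a(\la):=\la^{1/4}Y(0,\la),\qquad\mu(\la):=\la^{-1/2}m(\la).
\]
These functions are holomorphic and without zeros for $|\arg\la|<\pi$, and they are real for $\la>0$.

\subsection{The main theorem}
For $0<\delta<\pi$, the matching of two subdominant solutions at the origin leads to the meromorphic function
\begin{equation}\label{Fdef}
F_\delta(E):=e^{-i\delta/2}\,m(e^{i\delta}E)-e^{i\delta/2}\,m(e^{-i\delta}E).
\end{equation}
Its zeros are symmetric with respect to the real axis.

\begin{thm}\label{mainth}
Let $N>0$ and $0<\delta<\pi$. Put $\theta:=\pi-\delta$ and $\kappa:=-c\sin\sigma\delta$, and assume that $\kappa\neq0$. With finitely many exceptions, the zeros of $F_\delta$ in the closed upper half-plane are simple and form an infinite sequence $E_n$, such that
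\begin{equation}\label{En}
2b\,\bigl(e^{-i\theta}E_n\bigr)^\rho=2\pi n-iN\log\frac{\pi n}{b}+\sigma\theta+i\Log\kappa+o(1),\qquad n\to+\infty,
\end{equation}
and $\arg E_n\to\theta$. In particular, $F_\delta$ has only finitely many real zeros.
\end{thm}

The proof is given in Section \ref{secproof}. It needs a description of $m$ away from the negative axis, and another one near it.

\subsection{Reflection from the branch point}

\begin{lem}\label{lemas}
Define $e_1(N,\la)$ and $e_2(N,\la)$ by
\begin{equation}\label{muas}
a(\la)=1+e_1,\qquad \mu(\la)=1+c\,\la^{-\sigma}(1+e_2).
\end{equation}
Let $J\subset\R_{>0}$ be compact, and let $0<\vartheta<\pi$. For all integers $j,k\geq0$ and for $l=1,2$, we have
\[
(\la\partial_\la)^j\,\partial_N^k\,e_l=O\bigl(|\la|^{-1/2}\log^k|\la|\bigr),\qquad\la\to\infty,
\]
uniformly for $N\in J$ and $|\arg\la|\leq\vartheta$.
\end{lem}

\begin{proof}
Fix $N_o\in J$, and a large $\la_o$ with $|\arg\la_o|\leq\vartheta$. Consider the complex polydisc
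\begin{equation}\label{poly}
|N-N_o|\leq \frac{d}{\log|\la_o|},\qquad\Bigl|\frac{\la}{\la_o}-1\Bigr|\leq d .
\end{equation}
The small number $d>0$, and the constants $C,C'>0$ below, depend only on $J$ and $\vartheta$. By Cauchy's inequalities, it suffices to show that $e_1,e_2$ extend holomorphically to \eqref{poly} and are $O(|\la_o|^{-1/2})$ there.

Put $T:=|\la_o|^{1/N_o}$ and $\Lambda:=T|\la_o|^{1/2}$. Then
\[
\Lambda\geq|\la_o|^{1/2},\qquad \Lambda^{N_o}=|\la_o|^{(N_o+2)/2}\geq|\la_o|,\qquad \Lambda^{|N-N_o|}\leq C.
\]
We integrate along the path in $\widetilde{\C^*}$ given by
\[
t(s)=Ts\quad(0\leq s\leq1),\qquad t(s)=Ts^{(N_o+2)/(N+2)}\quad(s\geq1).
\]
Its second part is a straight half-line in the variable $\zeta=t^\sigma/\sigma$. On \eqref{poly}, the quantities $t^N/\la$ for $s\leq1$, and $\la/t^N$ for $s\geq1$, differ by $O(d)$ from their values at the centre, uniformly in $s$. Moreover, $t^{N/2}dt/ds=\frac{N_o+2}{N+2}T^\sigma s^{N_o/2}$ for $s\geq1$. Therefore
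\[
\frac{d\xi}{ds}=\Lambda\bigl(s^{N_o}+e^{i\arg\la_o}\bigr)^{1/2}(1+O(d)).
\]
For $d$ small, and with $h:=\frac14\,d\log q/ds$, we obtain
\[
\re\frac{d\xi}{ds}\geq C'\Lambda,\qquad|h|\leq Cs^{\re N-1}\quad(s\leq1),\qquad|h|\leq \frac Cs\quad(s\geq1).
\]
It follows that
\begin{equation}\label{kernel}
\int_s^\infty\bigl|e^{2\xi(s)-2\xi(s')}h(s')\bigr|\,ds'\leq\frac{C\Lambda^{-\min(1,N_o)}}{1+s}\leq\frac{C|\la_o|^{-1/2}}{1+s}.
\end{equation}

Consider the integral equation
\begin{equation}\label{ric}
r(s)=\int_s^\infty e^{2\xi(s)-2\xi(s')}\,h(s')\bigl(1-r(s')^2\bigr)\,ds'.
\end{equation}
By \eqref{kernel}, for $\la_o$ large its right-hand side is a contraction of the unit ball of bounded continuous functions on $\R_{\geq0}$. The fixed point is holomorphic in $(N,\la)$, and $|r(s)|\leq C|\la_o|^{-1/2}/(1+s)$. It satisfies $dr/ds=2r\,d\xi/ds-h(1-r^2)$. Consequently
\[
u_1:=\exp\Bigl(-\xi+\int_s^\infty hr\,ds'\Bigr),\qquad u_2:=-ru_1
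\]
solve \eqref{sys}. For real $N$, the path is the positive axis, and the solution \eqref{udef} has the asymptotics \eqref{Yas}. So it is $Y$, and
\[
a=(1-r(0))\exp\int_0^\infty hr\,ds,\qquad\mu=\frac{1+r(0)}{1-r(0)}.
\]
These formulas provide the holomorphic extensions, and they show that $e_1=O(|\la_o|^{-1/2})$.

It remains to compute $r(0)$ from \eqref{ric}. Since $\int_0^\infty|e^{-2\xi}h|\,ds=O(\Lambda^{-N_o})$, the term $r^2$ contributes $O(\Lambda^{-N_o}|\la_o|^{-1})$. The range $s\geq1$ contributes $O(e^{-C'\Lambda})$. For $s\leq1$ we have $\re(\sqrt\la\,t)\geq C'\Lambda s$, and
\[
\xi=\sqrt\la\,t+O(\Lambda s^{1+\re N}),\qquad h\,ds=\frac{Nt^{N-1}}{4\la}\bigl(1+O(s^{\re N})\bigr)dt .
\]
Dropping the two remainders causes an error bounded by
\[
C\int_0^1e^{-C'\Lambda s}(1+\Lambda s)\,s^{2\re N-1}ds=O(\Lambda^{-2N_o}).
\]
Extending the resulting integral to the whole positive axis costs $O(e^{-C'\Lambda})$. Hence
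\[
r(0)=\frac N{4\la}\int_0^\infty e^{-2\sqrt\la\,t}t^{N-1}dt+O(\Lambda^{-N_o}|\la_o|^{-1})=\frac c2\,\la^{-\sigma}\bigl(1+O(|\la_o|^{-1})\bigr),
\]
which gives the bound on $e_2$.
\end{proof}

\subsection{Reflection from the turning point}
For $|\arg\omega|<\pi-|\eta|$, we write
\[
a_\pm:=a(e^{\pm i\eta}\omega),\qquad\mu_\pm:=\mu(e^{\pm i\eta}\omega),\qquad M:=\frac{m(-\omega)}{i\sqrt\omega}.
\]
The next identity expresses $M$ through functions covered by Lemma \ref{lemas}.

\begin{prop}\label{propconn}
For $N>0$ and $|\arg\omega|<\pi-|\eta|$, we have the identity of meromorphic functions
\begin{equation}\label{conn}
\frac{M-\mu_-}{M+\mu_+}=X,\qquad\text{where}\quad X:=-i\,\frac{a_+}{a_-}\,e^{-2ib\,\omega^\rho}.
\end{equation}
\end{prop}

\begin{proof}
By analytic continuation, we may assume $\omega>0$. Let $q=t^N-\omega$ and $t_o=\omega^{1/N}$. Since $\gamma<2\pi$, the function $q$ omits $\R_{\geq0}$ on the sector $0<\arg t\leq\alpha$, and we choose $0<\arg q<2\pi$ there. The boundary values are $\arg q=\pi$ on $\left[0;t_o\right[$ and $\arg q=0$ on $\left]t_o;+\infty\right[$. Thus
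\[
\int_0^{t_o}q^{1/2}dt=ib\,\omega^\rho .
\]
Let $y_0$ be the solution of Lemma \ref{lemsub} for $\la=-\omega$, normalized by $\xi=\int_{t_o}^tq^{1/2}$. It is real on the positive axis.

For $t=e^{i\alpha}s$ with $s>0$, we have $q=e^{i\gamma}(s^N+e^{i\eta}\omega)$. Here the last factor has its principal argument, as one checks at $s=0$. Since $\alpha+\gamma/2=\pi$, we get $q^{1/2}dt=-(s^N+e^{i\eta}\omega)^{1/2}ds$. Therefore
\[
y_1(t):=e^{-i\gamma/4}\,Y(e^{-i\alpha}t,\,e^{i\eta}\omega)
\]
solves the same equation as $y_0$. By Lemma \ref{lemsub}, as $t\to\infty$ with $\alpha/2\leq\arg t\leq\alpha$,
\[
y_1=q^{-1/4}e^{\int_0^tq^{1/2}}(1+o(1)),\qquad y_1'=q^{1/4}e^{\int_0^tq^{1/2}}(1+o(1)).
\]
The asymptotics of $y_0$ and of $y_1$ are both valid on the ray $\arg t=\alpha/2$. Letting $t\to\infty$ along it, we find the exact value of the constant Wronskian:
\[
y_0y_1'-y_0'y_1=2e^{ib\,\omega^\rho}.
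\]
At the origin, using $\gamma+\eta=\pi$ and $\alpha-\eta/2=\pi/2$, we have
\[
y_1(0)=e^{-i\pi/4}\omega^{-1/4}a_+,\qquad y_1'(0)=i\sqrt\omega\,\mu_+\,y_1(0).
\]
Hence, if $y_0(0)\neq0$,
\[
y_0(0)\bigl(m(-\omega)+i\sqrt\omega\,\mu_+\bigr)=2\,\omega^{1/4}\,a_+^{-1}\,e^{ib\,\omega^\rho+i\pi/4}.
\]
The numbers $y_0(0)$ and $m(-\omega)$ are real, while $\overline{a_+}=a_-$ and $\overline{\mu_+}=\mu_-$. Dividing the complex conjugate of this identity by the identity itself gives \eqref{conn}.
\end{proof}

\begin{example}
For $N=2$ we have $\eta=0$, $\rho=1$, $b=\pi/4$, and \eqref{conn} reads $m(-\omega)=m(\omega)\tan\frac{\pi(1-\omega)}4$. Since $m(\la)=2\Gamma(\frac{3+\la}4)/\Gamma(\frac{1+\la}4)$ in this case, this is Euler's reflection formula.
\end{example}

\subsection{Proof of Theorem \ref{mainth}}\label{secproof}
Fix $\beta>0$ smaller than $\theta$, $\delta$, $\pi-|\eta|$ and $\pi/(2\rho)$. We divide the closed upper half-plane into three sectors.

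If $0\leq\arg E\leq\theta-\beta$, Lemma \ref{lemas} gives
\begin{equation}\label{sector1}
E^{-1/2}F_\delta(E)=\mu(e^{i\delta}E)-\mu(e^{-i\delta}E)=2i\kappa\,E^{-\sigma}(1+o(1)),\qquad E\to\infty .
\end{equation}
If $\theta+\beta\leq\arg E\leq\pi$, the principal argument of $e^{i\delta}E$ is $\arg E+\delta-2\pi$, and Lemma \ref{lemas} gives $E^{-1/2}F_\delta(E)\to-2$. So these two sectors contain finitely many zeros.

In the remaining sector, write $E=e^{i\theta}\omega$ with $|\arg\omega|\leq\beta$, so that $e^{i\delta}E=-\omega$. Put $\mu_*:=\mu(e^{-i\delta}E)$. By \eqref{conn},
\[
E^{-1/2}F_\delta(E)=M-\mu_*=\frac{(\mu_*+\mu_+)X-(\mu_*-\mu_-)}{1-X}.
\]
Lemma \ref{lemas} applies to $a_\pm$, $\mu_\pm$ and $\mu_*$. Where $X=1$, the numerator equals $\mu_++\mu_-$, which is non-zero for $E$ large. So the large zeros of $F_\delta$ are those of the numerator, with the same multiplicities. Since $\sigma\eta=2\pi-\sigma\pi$, we have $(e^{-i\eta}\omega)^{-\sigma}=e^{-i\sigma\delta}E^{-\sigma}$, whence
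\[
\mu_*-\mu_-=-2i\kappa\,E^{-\sigma}(1+o(1)).
\]
In the variable $w:=2b\,\omega^\rho$, the equation for the zeros becomes
\[
e^{-iw}=\kappa\,e^{-i\sigma\theta}\,(w/2b)^{-N}\,(1+o(1)).
\]
Equivalently, for some $n\in\Z$,
\begin{equation}\label{weq}
w+iN\log\frac w{2b}+e(w)=2\pi n+\sigma\theta+i\Log\kappa,
\end{equation}
where $e(w)$ is holomorphic and tends to $0$ as $w\to\infty$ with $|\arg w|\leq\rho\beta<\pi/2$.

Let $w_n$ be the right-hand side of \eqref{En} without its remainder. A large solution of \eqref{weq} satisfies $w=2\pi n+O(\log|w|)$. So $n$ is large and positive, and then $w=w_n+o(1)$. Conversely, on the disc $|w-w_n|\leq1$ the difference of the two sides of \eqref{weq} is $w-w_n+o(1)$. By Rouch\'e's theorem, for each large $n$ it has exactly one zero there, which is simple. \qed

\section{The broken phase of PT-symmetric oscillators}\label{sec3}

\subsection{Setup, and the potentials $x^{2K}(ix)^{N-2K}$}\label{secK}
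Let $K$ be an integer and $N>0$. Following \cite{BBM99}, consider the equation $-y''+x^{2K}(ix)^{N-2K}y=Ey$, with the boundary conditions obtained by continuation in $N$ from those on the real line at $N=2K$. In the variable $z=ix\in\widetilde{\C^*}$, the problem is
\begin{equation}\label{BBM}
\frac{d^2y}{dz^2}=\bigl(E-(-1)^Kz^N\bigr)y,\qquad y\to0\ \text{ as }z\to\infty\text{ with }\arg z=\pm\varphi,\qquad\varphi:=\frac{(K+1)\pi}{N+2}.
\end{equation}
The solutions decaying on the two rays are $Y(e^{\mp i\varphi}z,e^{\pm2i\varphi}E)$. If $K=1$ and $N<4$, then $|\varphi-\pi/2|<\alpha/2$. In this case they are also the solutions decaying as $x\to\pm\infty$, and \eqref{BBM} is the problem \eqref{BB}.

Evaluating the Wronskian of the two solutions at $z=0$, we get
\begin{equation}\label{Delta}
\Delta(E)=Y(0,e^{2i\varphi}E)\,Y(0,e^{-2i\varphi}E)\,\Bigl(e^{-i\varphi}m(e^{2i\varphi}E)-e^{i\varphi}m(e^{-2i\varphi}E)\Bigr).
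\end{equation}
Let $j$ be an integer nearest to $(K+1)/(N+2)$, and write $2\varphi=2\pi j\pm\delta$, with $0\leq\delta\leq\pi$. Up to a sign, $\Delta$ depends on $K$ only through $\delta$.

Assume $0<\delta<\pi$. Then the last factor of \eqref{Delta} is $\pm F_\delta(E)$. The first two factors have their zeros on different rays, by \eqref{green}. At such a zero exactly one of the two solutions vanishes at the origin, so that $\Delta\neq0$, while $F_\delta$ has a pole. Hence \emph{the eigenvalues are the zeros of $F_\delta$, with the same multiplicities}.

\begin{thm}\label{thmK}
Let $K\geq1$ and $0<N<2K$, and let $j,\delta$ be as above.
\begin{enumerate}
\item If $\delta<\pi$ and $jN\notin\Z$, then \eqref{BBM} has finitely many real eigenvalues and infinitely many non-real ones, with asymptotics \eqref{En}.
\item If $\delta=\pi$, the eigenvalues are those of the self-adjoint operator $-d^2/dx^2+|x|^N$ on $\R$.
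\item If $\delta<\pi$ and $jN\in\Z$, the eigenvalues are those of \eqref{BBM} with $K$ replaced by the integer $K':=|K+1-j(N+2)|-1$, which satisfies $-1\leq K'<N/2$.
\end{enumerate}
For each $K$, cases {\rm(2)} and {\rm(3)} occur only for finitely many values of $N$, all rational.
\end{thm}

\begin{proof}
We have $\pm\sigma\delta=\pi\bigl(K+1-j(N+2)\bigr)$. So $\sin\sigma\delta\neq0$ if and only if $jN\notin\Z$, and (1) follows from Theorem \ref{mainth}. If $jN\in\Z$, then $\delta=2\pi(K'+1)/(N+2)$, which gives (3). If $\delta=\pi$, then $\Delta(E)=\pm2i\,Y(0,-E)\,Y'(0,-E)$. Its zeros are the Dirichlet and Neumann eigenvalues on the half-line, which gives (2). Finally, $\frac12<\frac{K+1}{N+2}<\frac{K+1}2$. Thus $1\leq j\leq K$, and $\frac{K+1}{N+2}$ is a half-integer for only finitely many $N$.
\end{proof}

For $K=1$ the only exceptional value is $N=1$. For $K=2$ the exceptional values are $N=1,2,3$. The last one gives $K'=1$, that is, the cubic oscillator, whose spectrum is real.

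\subsection{Proof of Theorem \ref{thmBB}}
Let $K=1$ and $0<N<2$. Then $j=1$, $\delta=\gamma$, $\theta=\eta$ and $\sigma\delta=\pi N$. Point (2) is now a case of Theorem \ref{mainth}.

The real eigenvalues are the zeros of the real analytic function
\begin{equation}\label{fdef}
f(E):=\frac{F_\gamma(E)}{2i}=\im\Bigl(e^{-i\gamma/2}m(e^{i\gamma}E)\Bigr),\qquad E\in\R .
\end{equation}
Let $y(t):=Y(t,e^{i\gamma}E)/Y(0,e^{i\gamma}E)$. By \eqref{green},
\[
f(E)=\sin\frac\gamma2\,\int_0^\infty\bigl(E|y|^2-|y'|^2-t^N|y|^2\bigr)dt,
\]
so that $f(E)<0$ for $E\leq0$.

If $1<N<2$, then $\kappa=-c\sin\pi N>0$, and \eqref{sector1} shows that $f(E)>0$ for large $E>0$. So the zeros of $f$ are positive, and their number is finite and odd.

If $N<1$, then $\gamma/2<\alpha/2$, and $\psi(s):=y(e^{-i\gamma/2}s)$ decays exponentially as $s\to+\infty$. It satisfies
\[
\psi''=(e^{-i\pi N}s^N+E)\psi,\qquad\psi(0)=1,\qquad-\psi'(0)=e^{-i\gamma/2}m(e^{i\gamma}E).
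\]
Multiplying by $\overline\psi$ and integrating, we get $f(E)=-\sin(\pi N)\int_0^\infty s^N|\psi|^2ds<0$ for all real $E$.

If $N=1$, then $m=-\Ai'/\Ai$ and $\gamma=2\pi/3$. So $f$ is the imaginary part of the logarithmic derivative of $\Ai(e^{2\pi i/3}E)=\frac12e^{i\pi/3}(\Ai(E)-i\Bi(E))$. Since $\Ai\Bi'-\Ai'\Bi=1/\pi$, we obtain
\begin{equation}\label{airy}
f(E)=-\frac{1}{\pi\bigl(\Ai(E)^2+\Bi(E)^2\bigr)}<0 .
\end{equation}
This completes the proof. \qed

\section{The two ends of the interval $1<N<2$}\label{sec4}

\subsection{Negligible remainders}
In this section $N=1+\eps$ or $N=2-\eps$, with $0\leq\eps\leq\frac12$.

\begin{defn}
A smooth real function $g(\eps,E)$, defined for $0\leq\eps\leq\frac12$ and large $E>0$, is \emph{negligible} if $(E\partial_E)^j\partial_\eps^kg=O(E^{-1/4})$ as $E\to+\infty$, uniformly in $\eps$, for all $j,k\geq0$.
\end{defn}

Let $\psi(\eps)$ be smooth, with values in $\left]-\pi;\pi\right[$. By Lemma \ref{lemas}, the real and imaginary parts of $e_l$ and of $\la\partial_\la e_l$, evaluated at $\la=e^{i\psi(\eps)}E$, are negligible.

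\subsection{The divergence of the ground state}

\begin{thm}\label{thm1}
For $\eps>0$ small enough, $H_{1+\eps}$ has exactly one real eigenvalue $E_0$. It is simple, and
\[
\frac43E_0^{3/2}=\log\frac1\eps+\log\log\frac1\eps+\log\frac3\pi+o(1),\qquad\eps\to0^+.
\]
\end{thm}

\begin{proof}
For $E>0$, set $G(\eps,E):=c^{-1}E^{\sigma-1/2}f(E)$. We have $2\pi/3\leq\gamma\leq6\pi/7$, and \eqref{muas} gives
\[
G(\eps,E)=\im\Bigl(e^{-i\pi N}\bigl(1+e_2(N,e^{i\gamma}E)\bigr)\Bigr)=\sin\pi\eps+g(\eps,E),
\]
with $g$ negligible. For $\eps=0$ we know $G$ exactly from \eqref{airy}. Therefore $G=\eps B-A$, where
\[
A(E):=\frac{4E}{\pi(\Ai(E)^2+\Bi(E)^2)},\qquad B(\eps,E):=\frac{\sin\pi\eps}{\eps}+\int_0^1(\partial_\eps g)(s\eps,E)\,ds .
\]
As $E\to+\infty$, the asymptotics of the Airy functions give
\[
A\sim4E^{3/2}e^{-\frac43E^{3/2}},\qquad E\,\partial_E\log A\to-\infty .
\]
On the other hand, $B=\eps^{-1}\sin\pi\eps+O(E^{-1/4})$ and $E\partial_EB=O(E^{-1/4})$, uniformly in $\eps$. So there is $E_*$, independent of $\eps$, such that for $E\geq E_*$ we have $B\geq1$ and $\partial_E(A/B)<0$. Moreover, $A/B\to0$ as $E\to+\infty$.

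By Lemma \ref{lemsub}, $f$ is jointly continuous in $(N,E)$. By \eqref{airy}, it is then negative on any fixed interval $[0;E']$ once $\eps$ is small. Hence, for small $\eps$, the real eigenvalues are the roots of $A/B=\eps$ with $E>E_*$. There is exactly one, it is simple, and it tends to $+\infty$ as $\eps\to0$. With $u:=\frac43E_0^{3/2}$, the equation reads $3ue^{-u}=\pi\eps(1+o(1))$. Taking logarithms gives the statement.
\end{proof}

\subsection{The cascade of exceptional points}

\begin{thm}\label{thm2}
There exist $n_o\geq1$ and a strictly increasing sequence $(N_n)_{n\geq n_o}$ in $\left]\frac32;2\right[$, with
\begin{equation}\label{Nn}
2-N_n=\frac{2}{\pi^2n}\Bigl(3\log n-\log\log n+\log\frac{64\pi}{3}+o(1)\Bigr),\qquad n\to+\infty,
\end{equation}
such that the following hold.
\begin{enumerate}
\item For $n\geq n_o$, the eigenvalues $4n\pm1$ of $H_2$ continue to two real simple eigenvalues of $H_N$ for $N_n<N<2$. At $N=N_n$ they merge into a double eigenvalue. For slightly smaller $N$ they form a non-real conjugate pair.
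\item If $n$ is large enough and $N_n<N<N_{n+1}$, then $H_N$ has exactly $2n+1$ real eigenvalues, and they are simple.
\end{enumerate}
In particular, the number of real eigenvalues of $H_{2-\eps}$ is asymptotic to $12\,\pi^{-2}\eps^{-1}\log(1/\eps)$ as $\eps\to0^+$.
\end{thm}

We first bring the eigenvalue equation to a normal form. From now on $N=2-\eps$, and
\[
\nu:=\rho\eta=\frac{\pi\eps}{2(2-\eps)}\in\Bigl[0;\frac\pi6\Bigr].
\]

\begin{lem}\label{lemnf}
There is a change of variable $\Phi=2bE^\rho\cos\nu+g(\eps,E)$, with $g$ negligible and $g(0,E)=0$, having the following property. For $0<\eps\leq\frac12$, and for $E$ larger than a constant independent of $\eps$, the function $f$ is the product of a nowhere vanishing smooth function and of
\[
\cos\Phi-e^{L(\Phi,\eps)},\qquad L(\Phi,\eps)=\log\eps+\Phi\tan\nu-N\log\Phi+\ell(\eps)+\chi(\Phi,\eps).
\]
Here $\ell$ is smooth on $[0;\frac12]$, with $\ell(0)=\log(\pi^3/32)$. The functions $\chi$, $\Phi\partial_\Phi\chi$, $\Phi^2\partial_\Phi^2\chi$ and $\partial_\eps\chi$ tend to $0$ as $\Phi\to+\infty$, uniformly in $\eps$.
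\end{lem}

\begin{proof}
Since $0\leq\eta\leq\pi/7$, we can apply Proposition \ref{propconn} with $\omega=e^{-i\eta}E$. Then $f=\sqrt E\,\im M$. The numbers $\mu_+=\mu(E)$ and $a_+=a(E)$ are real, whereas $\mu_-$ and $a_-$ are evaluated at $e^{-2i\eta}E$. With $Q:=2/(\mu_++\mu_-)$, identity \eqref{conn} becomes $2/(M+\mu_+)=Q-QX$. For $\eps>0$ the number $M$ is finite, and taking imaginary parts gives
\begin{equation}\label{imM}
-\frac{2\im M}{|M+\mu_+|^2}=-\frac{|Q|^2}{2}\im\mu_--\im(QX).
\end{equation}
By Lemma \ref{lemas}, $Qa_+/a_-=e^{-g_1-ig}$, with $g_1,g$ negligible and $g(0,E)=0$. Defining $\Phi$ as in the statement, we get
\[
-\im(QX)=e^{-D}\cos\Phi,\qquad D:=2bE^\rho\sin\nu+g_1 .
\]

Next, $2\sigma\eta=\pi\eps$, so that $\mu_-=1+cE^{-\sigma}e^{i\pi\eps}\bigl(1+e_2(N,e^{-2i\eta}E)\bigr)$. Since $e_2$ is real on the positive axis,
\[
\im e_2(N,e^{-2i\eta}E)=-2\eta\int_0^1\re\,(\la\partial_\la e_2)(N,e^{-2i\eta s}E)\,ds .
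\]
The integral is negligible, and $\eta/\sin\pi\eps$ is smooth on $[0;\frac12]$. Thus the factor $\sin\pi\eps$ can be extracted from the remainder as well:
\[
|Q|^2\im\mu_-=c\,E^{-\sigma}\sin(\pi\eps)\,e^{g_2},\qquad g_2\text{ negligible}.
\]
So the right-hand side of \eqref{imM} equals $e^{-D}(\cos\Phi-e^L)$, with
\[
L=\log\frac{c\sin\pi\eps}2-\sigma\log E+D+g_2 .
\]
Substituting $2bE^\rho\cos\nu=\Phi-g$, and using $\sigma=N\rho$, we obtain the stated form of $L$, with
\[
\ell(\eps)=\log\frac{c\,(2b\cos\nu)^N\sin\pi\eps}{2\eps}
\]
and with $\chi$ negligible as a function of $(\eps,E)$. For $\eps=0$ we have $c=\frac14$ and $b=\frac\pi4$, whence the value of $\ell(0)$. Finally, $E\partial_E\Phi\sim\rho\Phi$, $(E\partial_E)^2\Phi=O(\Phi)$ and $\partial_\eps\Phi=O(\Phi\log\Phi)$, uniformly in $\eps$. So $\Phi$ can replace $E$ as a variable, and the bounds on $\chi$ follow from the chain rule.
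\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lemnf}, for large $\Phi$ and uniformly in $0<\eps\leq\frac12$,
\begin{equation}\label{Lder}
\partial_\Phi L=\tan\nu+O(\Phi^{-1}),\qquad\partial_\Phi^2L=O(\Phi^{-2}),\qquad\partial_\eps L=\frac1\eps+\Phi\,\frac{d\tan\nu}{d\eps}+\log\Phi+O(1)>0 .
\end{equation}
We work in the range $\Phi\geq(2n_o-1)\pi$, with $n_o$ large. The real eigenvalues in this range lie where $\cos\Phi>0$, that is, in the intervals $I_n:=\left]2\pi n-\frac\pi2;2\pi n+\frac\pi2\right[$ with $n\geq n_o$. On $I_n$ they are the zeros of
\[
\Psi:=\log\cos\Phi-L,
\]
with the same multiplicities. We have $\partial_\Phi^2\Psi\leq-\frac12$, and $\Psi\to-\infty$ at both ends of $I_n$. Let $\Omega_n(\eps)$ be the maximum of $\Psi$ on $I_n$. Then $I_n$ contains two simple zeros, one double zero, or no zero, according as $\Omega_n(\eps)$ is positive, zero, or negative.

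The maximum is attained where $\tan\Phi=-\partial_\Phi L$, hence at $\Phi=2\pi n+O(\eps+n^{-1})$. Therefore
\begin{equation}\label{Omega}
\Omega_n(\eps)=-L(2\pi n,\eps)+O(\eps^2+n^{-2}).
\end{equation}
By \eqref{Lder}, the continuous function $\Omega_n$ is strictly decreasing. It tends to $+\infty$ as $\eps\to0$, whereas $\Omega_n(\eps)\to-\infty$ as $n\to+\infty$ for each fixed $\eps>0$. So, after increasing $n_o$, each $\Omega_n$ has a unique zero $\eps_n\in\left]0;\frac12\right[$, and $\eps_n\to0$. We set $N_n:=2-\eps_n$.

As $\eps\to0$, we have $L\to-\infty$ uniformly on $I_n$, so the two zeros tend to the ends of $I_n$. For $\eps=0$ we have $\Phi=\pi E/2$, and these ends are $E=4n\pm1$. For $\eps$ slightly larger than $\eps_n$, the Wronskian $\Delta$ still has two zeros near the double one, by Lemma \ref{lemsub} and Hurwitz's theorem. They are not real, so they are conjugate. This proves (1).

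We now compute $\eps_n$. By \eqref{Omega}, $L(2\pi n,\eps_n)\to0$. This implies $n\eps_n\leq C\log(n/\eps_n)$, and thus $\eps_n=O(n^{-1}\log n)$. Put $v_n:=\pi^2n\eps_n/2$. For $\eps=\eps_n$ we then have $2\pi n\tan\nu=v_n+o(1)$ and $\eps_n\log n\to0$, so that
\[
\log\eps_n+v_n-2\log(2\pi n)+\log\frac{\pi^3}{32}=o(1).
\]
Equivalently, $v_n+\log v_n=\log(64\pi n^3)+o(1)$, which gives \eqref{Nn}. In particular $n\eps_n\to+\infty$. By \eqref{Lder} and \eqref{Omega},
\[
\Omega_{n+1}(\eps_n)=\Omega_{n+1}(\eps_n)-\Omega_n(\eps_n)=-\frac{\pi^2}2\eps_n+O(\eps_n^2+n^{-1})<0
\]
for $n$ large. So $\eps_{n+1}<\eps_n$ for all $n\geq n_o$, after increasing $n_o$ once more.

It remains to count the real eigenvalues below the point where $\Phi=(2n_o-1)\pi$. They are positive, and this point tends to $E=4n_o-2$ as $\eps\to0$. For $N=2$, the function $\Delta$ equals $1/\Gamma(\frac{1-E}2)$ up to a non-vanishing factor. Its zeros in $[0;4n_o-2]$ are $1,3,\dots,4n_o-3$, and they are simple. By Hurwitz's theorem, for small $\eps$ each of them gives exactly one zero of $\Delta$, and there is no other zero near this interval. These $2n_o-1$ zeros are real, by the symmetry $E\mapsto\overline E$. Hence, for $n$ large and $\eps_{n+1}<\eps<\eps_n$, the number of real eigenvalues is
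\[
(2n_o-1)+2(n-n_o+1)=2n+1,
\]
and all of them are simple. This proves (2). The last assertion follows from (2) and \eqref{Nn}.
\end{proof}

\end{document}
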